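# A Complete Permission-Based Separation Logic for Race-Free Message Passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francalanza, Rathke and Sassone gave a sound separation logic for terminating value-passing processes confined by linear permissions. We give a permission-based proof system that is sound and relatively complete, and that also covers name passing and non-terminating processes. A specification is provable exactly when the program is race-free and every fair run satisfies it. Total correctness is a special case. The parallel rule is symmetric and places no conditions on formulas, and arithmetical side conditions suffice. We also show that completeness relative to first-order arithmetic is impossible once races are allowed.

## 1. Introduction

Local reasoning about concurrent programs rests on ownership: a thread may use only the resources it owns, and ownership moves when threads synchronise [18]. Francalanza, Rathke and Sassone [4] applied this principle to asynchronous message passing. They regard pending outputs as state and give each channel one input permission and one output permission. Their main theorem is the soundness of a Hoare-style proof system whose sequents establish termination, determinism and a description of the final state.

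That theorem leaves open which programs can be verified in this style. Consider

$$c_1!0\;\parallel\;c_1?x.\,c_2!0\;\parallel\;c_2?y.\,(c_1!0\parallel c_2!0).\tag{1}$$

This process has no races and ends as $c_1!0\parallel c_2!0$. In the proof system of [4], every message on $c_2$ must own, and hands over, one fixed permission set $\Gamma(c_2)$. The final output on $c_1$ owns the output permission ${\uparrow}c_1$ while a message on $c_2$ is pending, so ${\uparrow}c_1\notin\Gamma(c_2)$. The third component must therefore own ${\uparrow}c_1$ from the start. But so must the first. No fixed assignment $\Gamma$ justifies (1).

There are further restrictions. The parallel rule of [4] lets messages flow in only one direction between its premises, and carries side conditions on formulas. Channels cannot be communicated, and a process that produces an infinite stream has no postcondition.

We remove these restrictions with a new proof system. Each message assertion records the permissions that the message carries and a logical time at which it can be received. Our main result, Theorem 5.6, is the following.

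> For the asynchronous π-calculus with recursion, $b\vdash\{h\}\,P\,\{\Theta\}$ is provable if and only if, whenever $b$ holds, $P$ is race-free on the initial messages $h$ and the outcome of every fair run satisfies $\Theta$. The same holds with termination added on both sides. For first-order specifications, all side conditions can be taken in first-order arithmetic.

Here $\Theta$ is any arithmetical property of the possibly infinite outcome that does not depend on the choice of private names. The theorem applies to every system that evaluates safely in the semantics of [4] (Proposition 3.8). Completeness is also modular: each process has one principal sequent, from which all its valid sequents follow by structural rules (Theorem 5.3).

The closest completeness results are those of Hostert et al. [9], for Iris-based logics with invariants and ghost state, and of Nagatomi et al. [16], for assertion safety of programs that exchange integers. Both allow races, which we exclude. In return we obtain completeness for determinacy and for the eventual results of infinite fair runs, with mobile channels and without shared invariants. Proposition 5.7 shows that this strength cannot be combined with arbitrary races.

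Section 2 defines the language. Section 3 proves that permissions characterise race-freedom. Section 4 introduces the logic, and Section 5 gives the proof system and the main theorem. Section 6 contains examples, and Section 7 discusses related and future work.

## 2. Language

### 2.1. Syntax

*Values* are integers, *names* from a countably infinite set, and finite tuples of values. A value is *ground* if it contains no name. Any value may serve as a channel. Ground channels are public, and tuples provide indexed channels.

Expressions $e$ are built from variables and ground values by finitely many operators, including arithmetic, tests, tupling and projections. Operators are total computable functions that commute with permutations of names. Hence every name in a result occurs in an argument. We identify a closed expression with its value. Processes, taken up to renaming of bound variables, are

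$$P,Q::=\mathsf{nil}\mid e!e'\mid e?x.P\mid P\parallel Q\mid(\mathsf{new}\,x)P\mid\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q\mid K(e).$$

We fix finitely many definitions $K(x)\triangleq B_K$, where $B_K$ contains no names and has no free variable other than $x$. Tuple patterns abbreviate projections.

A *heap* $h$ is a partial map from ground values to ground values. It stands for the initial messages $c!h(c)$ and may be infinite. A *program* is a pair $(h,P)$ with $P$ closed and free of names.

### 2.2. Reduction Semantics

A *state* maps addresses to closed processes, called *threads*. An address is a binary word or a *cell* $\hat c$. The initial state of $(h,P)$ has $P$ at the empty word $\varepsilon$, and $c!h(c)$ at $\hat c$ for each $c\in\operatorname{dom}h$. A *step* with *subject* $u$ has one of these forms.

| Consumes | Creates |
|---|---|
| $u:\mathsf{nil}$ | nothing |
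| $u:P\parallel Q$ | $u0:P$ and $u1:Q$ |
| $u:(\mathsf{new}\,x)P$ | $u0:P\{a/x\}$, *allocating* a name $a$ not allocated before |
| $u:\mathsf{if}\ v\ \mathsf{then}\ P\ \mathsf{else}\ Q$ | $u0:P$ if $v\ne0$, otherwise $u0:Q$ |
| $u:K(v)$ | $u0:B_K\{v/x\}$ |
| $u:c?x.P$ and $w:c!v$ | $u0:P\{v/x\}$ |

This is the usual reduction semantics, with splitting and scope extrusion made into explicit steps. An address is *enabled* if it is the subject of a possible step.

**Definition 2.1 (Runs and Fairness).** A *run* is a finite or infinite sequence of steps from the initial state. It is *fair* if no address is enabled in all states from some point on. In particular, a finite run is fair when nothing is enabled in its last state. A program *terminates* if all its runs are finite.

In a run, each address is created at most once and consumed at most once, and a name occurs only after it has been allocated. Fair runs exist: always choose a shortest enabled address.

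### 2.3. Races and Outcomes

**Definition 2.2 (Race-Freedom).** A state has a *race* if it contains two outputs on the same channel or two inputs on the same channel. A program is *race-free* if no reachable state has a race.

**Definition 2.3 (Outcome).** The *outcome* of a fair run contains $c\langle v\rangle$ for each output $c!v$ that occurs and is never consumed, and $\mathsf{blk}(c)$ for each input on $c$ that occurs and is never consumed. A *postcondition* is a property of outcomes that is invariant under injective renaming of the names in them.

## 3. Resourcing for Processes

### 3.1. Confined Runs

The set $\mathrm{Perm}$ consists of the permissions ${\uparrow}c$ and ${\downarrow}c$ for each value $c$, as in [4], and an allocation permission $\nu a$ for each name $a$. In a run, an output on $c$ *needs* ${\uparrow}c$, an input on $c$ needs ${\downarrow}c$, and a thread that allocates $a$ needs $\nu a$.

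**Definition 3.1 (Causal Order).** The *nodes* of a run are the addresses occurring in it. There is an edge $u\to u'$ if some step consumes $u$ and creates $u'$. We write $\le$ for the reflexive transitive closure of $\to$. The run is *ordered* if, for every permission, the nodes that need it form a chain.

Edges point forward in the run. Thus $\le$ is a partial order, initial nodes are minimal, and each node has finitely many nodes below it.

**Definition 3.2 (Confinement).** A *confinement* of a run gives each node $u$ a set $\rho_u$ of *owned* permissions such that:

- (C1) the sets of the initial nodes are pairwise disjoint;
- (C2) the nodes created by a step have disjoint sets, each contained in the union of the sets of the nodes it consumes;
- (C3) every output on $c$ owns ${\uparrow}c$, and every input on $c$ owns ${\downarrow}c$.

### 3.2. Process Determinism

**Theorem 3.3 (Permissions Characterise Race-Freedom).** *For any program, the following are equivalent:*

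1. *it is race-free;*
2. *every run has a confinement;*
3. *some fair run has a confinement.*

*In that case all fair runs have the same outcome up to renaming, and if one of them is finite then the program terminates.*

The proof passes through ordered runs and uses four lemmas.

**Lemma 3.4 (Race-Freedom implies Order).** *Every run of a race-free program is ordered.*

*Proof.* Let $u,u'$ be incomparable nodes. Keep, in their original order, the finitely many steps that create a node $\le u$ or $\le u'$. Every node consumed by a kept step is initial or is created by an earlier kept step, so these steps form a run.

This run does not consume $u$, since that would give $u<u$ or $u<u'$. Likewise it does not consume $u'$. Its last state therefore contains both nodes, so they cannot be two outputs or two inputs on one channel. Finally, at most one node needs any given $\nu a$. ∎

**Lemma 3.5 (Routing).** *Every ordered run has a confinement which also satisfies:*

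- (C4) *$\rho_{\hat c}=\{{\uparrow}c\}$ for every cell $\hat c$;*
- (C5) *a node that allocates $a$ owns $\nu a$, and its child does not.*

*Proof.* Fix a permission $p$. Since nodes have finitely many predecessors, those that need $p$ can be listed in a finite or infinite sequence $u_1<u_2<\cdots$.

If $p={\uparrow}c$ with $c\in\operatorname{dom}h$, then $u_1=\hat c$, and we put $u_0=\hat c$. Otherwise no cell needs $p$, and we put $u_0=\varepsilon$, which lies below every node that is not a cell. Join each $u_i$ to $u_{i+1}$ by the directed path with the least code. These paths concatenate to a directed path $\gamma_p$ starting at $u_0$. Put $p\in\rho_u$ exactly when $u$ lies on $\gamma_p$.

A directed path can contain an initial node only as its first node, which gives (C1) and (C4). Any later node on it is preceded by a node consumed in its creation, which gives the inclusion in (C2). Siblings $u0$ and $u1$ are incomparable, because $u$ is the only immediate predecessor of either. So no path contains both, which gives the disjointness in (C2). Condition (C3) holds by construction, and (C5) holds because $\gamma_{\nu a}$ ends at the node allocating $a$. ∎

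**Lemma 3.6 (Confinement implies Order).** *A run that has a confinement is ordered.*

*Proof.* Fix $p$. We show by induction along the run that the owners of $p$ seen so far form a chain, of which only the greatest can still be present. Initially this follows from (C1). By (C2), a step that creates an owner creates only one and also consumes an owner. The consumed owner is the greatest so far, and has an edge to the new one. The lemma now follows from (C3) and the uniqueness of allocations. ∎

Given a run $R$, an *$R$-run* is a run all of whose steps are steps of $R$.

**Lemma 3.7 (Confluence).** *Let $R$ be an ordered fair run. Then:*

1. *no state of an $R$-run has a race;*
2. *every run becomes an $R$-run under an injective renaming of names;*
3. *every fair $R$-run contains all steps of $R$.*

*Proof.* If $u<u'$ in $R$ and an $R$-run has created $u'$, then it has consumed $u$. This follows by induction on a path from $u$ to $u'$.

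Fix a channel $c$. List the outputs on $c$ in $R$ as $w_1<w_2<\cdots$, and the inputs as $u_1<u_2<\cdots$. Suppose that $w_i$ is present in a state of an $R$-run. Then $w_1,\dots,w_{i-1}$ have been consumed and no later $w_j$ has been created. So exactly $i-1$ communications on $c$ have occurred. The same holds when $u_i$ is present. This proves (1), and shows that $u_i$ and $w_j$ can be present together only if $i=j$.

In particular, $R$ can pair $u_i$ only with $w_i$, and conversely. If both are nodes of $R$, then $R$ does pair them, since otherwise $u_i$ would stay enabled forever. Hence every communication possible in a state of an $R$-run is a step of $R$. A thread that is neither an input nor an output is enabled while present, so $R$ performs its step too, possibly allocating a different name.

For (2), let $R'$ be any run, and suppose that a permutation $\pi$ maps its first $k$ steps to an $R$-run. Since operators commute with $\pi$, the sequence $\pi R'$ is a run. Its next step is a step of $R$, unless it allocates $a'$ where $R$ allocates $a\neq a'$. In that case neither name has been allocated in the first $k$ steps, so we may compose $\pi$ with the transposition of $a$ and $a'$. The image of a name never changes after its allocation, so these permutations converge to the required renaming.

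For (3), suppose that a fair $R$-run omits a step of $R$, and take the first omitted step. The nodes it consumes all appear in the $R$-run, and no other step of $R$ consumes them. Its subject is therefore enabled from some point on, a contradiction. ∎

*Proof of Theorem 3.3.* Lemmas 3.4 and 3.5 give (1)⇒(2), and the existence of fair runs gives (2)⇒(3). Given (3), Lemma 3.6 provides an ordered fair run $R$. By Lemma 3.7 the program is race-free, every fair run has the same steps as $R$ up to renaming, and no run has more steps than $R$. ∎

### 3.3. Discussion

The calculus of [4] embeds in ours. Read its free channels as distinct integers and its lists as tuples, and make the channels free in a definition into parameters.

**Proposition 3.8 (Safe Evaluations).** *Suppose that a closed well-resourced system $S$ evaluates safely to $T$ in the sense of [4]. Then the underlying process of $S$, with the empty heap, is race-free and terminates. Its outcome consists of the outputs and blocked inputs of $T$.*

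*Proof.* Treat the top-level compositions and restrictions of $S$ as initial steps. The reductions cSpl, cLcl, cThn, cEls, cPrc and cCom of [4] are steps in our sense. The reductions cDsc and cTgh only discard permissions, and structural equivalence only rearranges threads and inserts or removes inert ones. After adding the steps for $\mathsf{nil}$, the evaluation is a finite fair run.

Label each thread with the permissions it has when created, and label the threads of the initial steps with the union of their components' sets. For each restriction, add the two permissions of the restricted name to the restricting node and to all prefixes of its address. Then (C1) and (C2) hold. The Violation Preservation lemma of [4] says that a missing input or output permission would still be a violation in $T$, which gives (C3). Apply Theorem 3.3. ∎

Routing a permission requires knowing who will need it next. For infinite runs this cannot always be computed, so a complete logic must be able to describe undecidable permission sets.

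**Proposition 3.9 (Undecidable Ownership).** *There is a race-free program such that the relation $p\in\rho_u$ is undecidable in every confinement of every fair run.*

*Proof.* Calls and conditionals can simulate counter machines. For $k=0,1$, let $T_k(i)$ simulate machine $i$ and output $i!0$ precisely if it halts with result $k$. Put $F(i)\triangleq(T_0(i)\parallel T_1(i))\parallel F(i+1)$. With the empty heap, $F(0)$ is race-free.

Let $u_i$ be the address of $T_0(i)$, which is computable from $i$. There are no communications, so permissions pass only from parent to child. Thus ${\uparrow}i\in\rho_{u_i}$ if machine $i$ returns $0$, and ${\uparrow}i\notin\rho_{u_i}$ if it returns $1$. These two sets of machines are recursively inseparable [19]. ∎

## 4. Logic

### 4.1. Logical Formulas

We code values, processes, permissions and addresses by natural numbers. A *condition* $b$ is a formula of second-order arithmetic, interpreted in the standard model. A *term* is a definable function of the variables, and may denote a number, a value, a set or a multiset. Conditions and terms are *arithmetical* if they use no set quantifiers.

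Program variables are also logical variables, and terms may be substituted for the free variables of a process. We write $b\models b'$ if every assignment $\sigma$ that satisfies $b$ satisfies $b'$. As in [4], such entailments are discharged outside the proof system.

**Definition 4.1 (Formulas).** An *atom* of *level* $t\in\mathbb N$ is one of

$$\mathsf{msg}^t(c,v),\qquad\mathsf{via}^t(c,p),\qquad\mathsf{blk}^t(c).$$

A *formula* $\varphi,\psi$ is a term denoting a possibly infinite multiset of atoms with finite multiplicities. We write $\mathsf{emp}$ for the empty multiset, $*$ for multiset sum, and $\circledast$ for an indexed sum. A message with its permissions is described by

$$c\langle v\rangle^t_\mu\;=\;\mathsf{msg}^t(c,v)*\mathop{\circledast}_{p\in\mu}\mathsf{via}^t(c,p).$$

This formula offers $v$ on $c$ at time $t$, together with the permission set $\mu$. Levels belong to the proof and do not constrain the scheduler. Note that $*$ is cancellative.

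### 4.2. Narratives

Sequents have the form

$$b\vdash_d\{\varphi\}\,[P]^t_\rho\,\{\psi\}.$$

The process $P$ starts at time $t$ with permissions $\rho$. It takes $\varphi$ from its context and supplies $\psi$. All its calls occur before the *deadline* $d\in\mathbb N\cup\{\infty\}$. Borrowing a word from [4], we call a witness for such a claim a narrative.

**Definition 4.2 (Narrative).** A *narrative* with deadline $d$ is a non-empty prefix-closed set $N$ of binary words. Each node $u$ is labelled with a closed process $P_u$, a *clock* $t_u\in\mathbb N$ and a permission set $\rho_u$. We say that $u$ *fits* $[P]^t_\rho$ if $P_u=P$, $t_u\ge t$ and $\rho_u\subseteq\rho$.

Each node has one of the forms below, with exactly the children mentioned. The multisets $\mathrm{in}(u)$ and $\mathrm{out}(u)$ are empty unless specified.

1. $P_u=\mathsf{nil}$.
2. (*Output*) $P_u=c!v$ and ${\uparrow}c\in\rho_u$, with $\mathrm{out}(u)=c\langle v\rangle^{t_u}_{\rho_u}$.
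3. (*Blocked*) $P_u=c?x.Q$ and ${\downarrow}c\in\rho_u$, with $\mathrm{out}(u)=\mathsf{blk}^{t_u}(c)$.
4. (*Receiving*) $P_u=c?x.Q$ and ${\downarrow}c\in\rho_u$. The node has further labels $v_u,\mu_u$, with $\mathrm{in}(u)=c\langle v_u\rangle^{t_u}_{\mu_u}$, and $u0$ fits $[Q\{v_u/x\}]^{t_u+1}_{\rho_u\cup\mu_u}$.
5. $P_u=Q_0\parallel Q_1$, each $ui$ fits $[Q_i]^{t_u}_{\rho_u}$, and $\rho_{u0}\cap\rho_{u1}=\emptyset$.
6. $P_u=(\mathsf{new}\,x)Q$. The node is also labelled with a name $a_u$ such that $\nu a_u\in\rho_u$, and $u0$ fits $[Q\{a_u/x\}]^{t_u}_{\rho_u\setminus\{\nu a_u\}}$.
7. $P_u$ is a conditional that selects the branch $Q$, and $u0$ fits $[Q]^{t_u}_{\rho_u}$.
8. $P_u=K(v)$ and $t_u<d$, and $u0$ fits $[B_K\{v/x\}]^{t_u+1}_{\rho_u}$.

**Lemma 4.3 (Local Finiteness).** *For every $n$, a narrative has finitely many nodes with clock at most $n$. A narrative with a finite deadline is finite.*

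*Proof.* Along a branch, clocks never decrease and each call increases the clock. Every other step reduces the number of process constructors. An infinite branch therefore contains calls with unbounded clocks. Both claims follow from König's lemma. ∎

A node contributes only atoms whose level is its clock. The sums $\mathrm{In}(N)$ and $\mathrm{Out}(N)$ of $\mathrm{in}(u)$ and $\mathrm{out}(u)$ over all nodes therefore have finite multiplicities.

**Definition 4.4 (Sequent Satisfaction).** The sequent $b\vdash_d\{\varphi\}[P]^t_\rho\{\psi\}$ is *valid* if, under every assignment satisfying $b$, there is a narrative $N$ with deadline $d$ whose root fits $[P]^t_\rho$ and which satisfies the *balance equation*

$$\varphi*\mathrm{Out}(N)=\psi*\mathrm{In}(N).\tag{2}$$

Internal messages cancel in (2), so a sequent need not mention them.

### 4.3. Narratives and Runs

For a heap $h$ and a map $\tau:\operatorname{dom}h\to\mathbb N$, put

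$$h^\tau=\mathop{\circledast}_{c\in\operatorname{dom}h}c\langle h(c)\rangle^{\tau(c)}_{\{{\uparrow}c\}},\qquad\rho^h=\mathrm{Perm}\setminus\{{\uparrow}c:c\in\operatorname{dom}h\}.$$

The *erasure* $|\psi|$ contains $c\langle v\rangle$ if some $\mathsf{msg}^t(c,v)$ occurs in $\psi$, and $\mathsf{blk}(c)$ if some $\mathsf{blk}^t(c)$ does. We call $\psi$ *quiet* if $|\psi|$ never contains both $c\langle v\rangle$ and $\mathsf{blk}(c)$.

**Definition 4.5 (Certificate).** A *certificate* for a program $(h,P)$ is a triple $(N,\tau,\psi)$ where $N$ is a narrative whose root fits $[P]^0_{\rho^h}$, the multiset $\psi$ is quiet, and $h^\tau*\mathrm{Out}(N)=\psi*\mathrm{In}(N)$.

**Lemma 4.6 (From Certificates to Runs).** *If $(N,\tau,\psi)$ is a certificate, then the program has a confined fair run with outcome $|\psi|$. This run is finite if $N$ is.*

*Proof.* Add the cells to $N$ as output nodes, with $t_{\hat c}=\tau(c)$ and $\rho_{\hat c}=\{{\uparrow}c\}$. The balance equation then says that the sum of all $\mathrm{out}(u)$ is $\psi*\mathrm{In}(N)$. Call a node *active* unless it is an output or is blocked.

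We construct the run in finite rounds. Round $n$ performs the steps of the active nodes with clock $n$, and consumes only nodes with clock $n$. We maintain two invariants, both true initially:

- (a) the nodes present have pairwise disjoint permission sets;
- (b) no node present owns $\nu a$ if $a$ has been allocated.

First perform the steps of the active non-receiving nodes with clock $n$, parents before children. Each is present when its turn comes, because its parent, if any, has a smaller clock or is a non-receiving node with clock $n$. A node that allocates $a_u$ owns $\nu a_u$, so $a_u$ is fresh by (b). By (a) and clause 6, no node owns $\nu a_u$ afterwards. These steps therefore preserve both invariants.

All inputs and outputs with clock $n$ are now present. By (a), they include at most one output and one input on each channel. Let $u$ be a receiving node on $c$ with clock $n$. Since $\mathsf{msg}^n(c,v_u)$ occurs in $\mathrm{In}(N)$, balance provides an output node $w$ with clock $n$ and thread $c!v_u$. For each $p\in\mu_u$, balance also provides an output on $c$ with clock $n$ that contributes $\mathsf{via}^n(c,p)$. This output must be $w$, so $\mu_u\subseteq\rho_w$.

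Perform the communication of $u$ with $w$, for every such $u$. As $\rho_{u0}\subseteq\rho_u\cup\rho_w$, the invariants persist. This completes round $n$.

The sets $\rho_u$ form a confinement of the resulting run. Each $\mathsf{msg}$ atom of $\mathrm{In}(N)$ cancels the atom of exactly one consumed output, and $\mathrm{In}(N)$ has no $\mathsf{blk}$ atoms. So $|\psi|$ lists precisely the outputs and inputs that are never consumed.

It remains to check fairness. Every active node is consumed. A blocked node on $c$ owns ${\downarrow}c$ forever, so by (a) no other input on $c$ is present once it has appeared. An output on $c$ present together with it would never be consumed, contradicting quietness. Hence a blocked node is never enabled. ∎

**Lemma 4.7 (From Runs to Certificates).** *Every race-free program $(h,P)$ has a certificate $(N,\tau,\psi)$ such that $|\psi|$ is the outcome of a fair run. Its deadline is finite if the program terminates. The certificate and its deadline are given by arithmetical terms in $h$ and $P$.*

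*Proof.* Fix a computable injection $\alpha$ from binary words to names, and let a restriction at address $u$ allocate $\alpha(u)$. Define a run $R$ in rounds $n=0,1,\dots$, each with two phases. Within a phase, always take the least available subject.

In the first phase, perform steps for $\mathsf{nil}$, parallel composition, restriction and conditionals until none remains. This stops, because each such step shrinks the finitely many threads outside the heap. In the second phase, perform all calls and communications that are enabled when the phase begins. By race-freedom, no two of these share a node. The run $R$ is fair, since no address can stay enabled throughout a whole round.

If a node $u$ is consumed in round $n$, put $t_u=n$. If it is never consumed, put $t_u=0$ when it is initial, and $t_u=n+1$ when it is created in round $n$. Clocks do not decrease from parent to child, and they increase after calls and communications.

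Take the confinement supplied by Lemmas 3.4 and 3.5, and let $N$ consist of the nodes other than cells. An input $u$ that communicates with an output $w$ is receiving, with $v_u$ the value sent and $\mu_u=\rho_w$. The other inputs are blocked. Put $a_u=\alpha(u)$ and $\tau(c)=t_{\hat c}$. Conditions (C1)–(C5) show that $N$ is a narrative whose root fits $[P]^0_{\rho^h}$. As deadline, take one more than the largest clock in $N$ if $N$ is finite, and $\infty$ otherwise.

Communicating nodes $u,w$ have the same clock, so $\mathrm{in}(u)=\mathrm{out}(w)$, treating cells as outputs. The balance equation therefore holds when $\psi$ is the sum of $\mathrm{out}(u)$ over the nodes never consumed. Then $|\psi|$ is the outcome of $R$, and $\psi$ is quiet because $R$ is fair.

Finally, the steps of the first $n$ rounds are computable from $P$ with an oracle for $h$ and its domain. The nodes, their threads, the edges and the clocks are therefore arithmetical in $h$ and $P$. So are the causal order and the least finite paths used in Lemma 3.5, and hence the relation $p\in\rho_u$. The remaining data are first-order definable from these. ∎

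## 5. Proof System

Derivations are relative to a finite set $\Delta$ of *hypotheses*, which are sequents about calls. In the logical rules we omit the prefix $b\vdash_d$ when it is the same throughout.

**Logical rules**

$$\frac{}{\{\mathsf{emp}\}[\mathsf{nil}]^t_\rho\{\mathsf{emp}\}}\ \text{lNil}\qquad\frac{b\models{\uparrow}c\in\rho}{\{\mathsf{emp}\}[c!v]^t_\rho\{c\langle v\rangle^t_\rho\}}\ \text{lOut}\qquad\frac{b\models{\downarrow}c\in\rho}{\{\mathsf{emp}\}[c?x.P]^t_\rho\{\mathsf{blk}^t(c)\}}\ \text{lBlk}$$

$$\frac{b\models{\downarrow}c\in\rho\qquad\{\varphi\}[P\{v/x\}]^{t+1}_{\rho\cup\mu}\{\psi\}}{\{\varphi*c\langle v\rangle^t_\mu\}[c?x.P]^t_\rho\{\psi\}}\ \text{lIn}\qquad\frac{b\models\nu a\in\rho\qquad\{\varphi\}[P\{a/x\}]^t_{\rho\setminus\{\nu a\}}\{\psi\}}{\{\varphi\}[(\mathsf{new}\,x)P]^t_\rho\{\psi\}}\ \text{lNew}$$

$$\frac{\{\varphi_0\}[P_0]^t_{\rho_0}\{\psi_0\}\qquad\{\varphi_1\}[P_1]^t_{\rho_1}\{\psi_1\}\qquad b\models\rho_0\cap\rho_1=\emptyset}{\{\varphi_0*\varphi_1\}[P_0\parallel P_1]^t_{\rho_0\cup\rho_1}\{\psi_0*\psi_1\}}\ \text{lPar}$$

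$$\frac{b\wedge e\ne0\vdash_d\{\varphi\}[P]^t_\rho\{\psi\}\qquad b\wedge e=0\vdash_d\{\varphi\}[Q]^t_\rho\{\psi\}}{b\vdash_d\{\varphi\}[\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q]^t_\rho\{\psi\}}\ \text{lIf}$$

**Structural rules**

$$\frac{b'\vdash_{d'}\{\varphi'\}[P]^{t'}_{\rho'}\{\psi'\}\qquad b\models b'\wedge t\le t'\wedge d'\le d\wedge\rho'\subseteq\rho\wedge(\varphi*\psi'=\varphi'*\psi)}{b\vdash_d\{\varphi\}[P]^t_\rho\{\psi\}}\ \text{lImp}$$

The remaining structural rules are standard. Below, $J$ stands for a triple.

- lHyp: every member of $\Delta$ is an axiom.
- lFls: $\mathsf{false}\vdash_dJ$ is an axiom.
- lInst: substitute terms for free variables throughout a sequent.
- lCase: from $b_1\vdash_dJ$ and $b_2\vdash_dJ$, infer $b_1\vee b_2\vdash_dJ$.
- lEx: from $b\vdash_dJ$, infer $\exists z.b\vdash_dJ$, provided $z$ is not free in $d$ or $J$.

**Definition 5.1 (Provability).** The set $\Delta$ is *justified* if each member $b\vdash_d\{\varphi\}[K(e)]^t_\rho\{\psi\}$ satisfies:

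- (J1) $b$ entails that $t<d$ and that $\varphi$ and $\psi$ have no atoms of level below $t$;
- (J2) $b\vdash_d\{\varphi\}[B_K\{e/x\}]^{t+1}_\rho\{\psi\}$ is derivable from $\Delta$.

A sequent is *provable* if it is derivable from a justified set of hypotheses.

Condition (J1) prevents a recursive process from postponing a promised message forever.

### 5.1. Derived Rules

Writing $S$ for $[P]^t_\rho$, the following frame and feedback rules are instances of lImp:

$$\frac{\{\varphi\}\,S\,\{\psi\}}{\{\varphi*\theta\}\,S\,\{\psi*\theta\}}\ \text{lFrm}\qquad\qquad\frac{\{\varphi*\theta\}\,S\,\{\psi*\theta\}}{\{\varphi\}\,S\,\{\psi\}}\ \text{lFbk}$$

Neither has a side condition. Applying lFbk after lPar cuts messages flowing in both directions. A message cannot justify its own production, because lIn advances the clock.

Francalanza, Rathke and Sassone suggested that passing to partial correctness might permit a more symmetric parallel rule. They also conjectured that a relaxed interpretation of assertions would remove its side conditions on formulas. Our interpretation achieves both while retaining total correctness. Stability is checked once, for the whole program, by quietness.

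### 5.2. Soundness and Completeness

**Theorem 5.2 (Soundness).** *Every provable sequent is valid.*

*Proof.* Let $\Delta$ be justified. A *partial narrative* with deadline $d$ is a finite tree as in Definition 4.2 which may also have leaves called *holes*. A hole comes from a hypothesis $b'\vdash_{d'}\{\varphi\}[K(e)]^t_\rho\{\psi\}$ and an assignment satisfying $b'$ and $d'\le d$. Under that assignment, it has labels $K(e),t,\rho$, with $\mathrm{in}=\varphi$ and $\mathrm{out}=\psi$.

We first show that every sequent derivable from $\Delta$ satisfies Definition 4.4 with a partial narrative in place of a narrative. The proof is by rule induction, under a fixed assignment satisfying the condition.

- For lHyp, take a single hole.
- For a logical rule, place a root with the process, clock and permissions of the conclusion above the witnesses for the premises. For lIf, use the premise whose condition holds. The side conditions give the corresponding clause of Definition 4.2. Equation (2) follows by adding the equations of the premises and the contribution of the root.
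- For lImp, keep the same witness $N$. We have
$$\varphi*\psi'*\mathrm{Out}(N)=\psi*\varphi'*\mathrm{Out}(N)=\psi*\psi'*\mathrm{In}(N),$$
and we cancel $\psi'$.
- For lInst, lCase and lEx, use the witness for the appropriate premise under the appropriate assignment. Rule lFls is vacuous.

We now remove the holes. Consider one with data $K(e),t,\rho,\varphi,\psi,d'$. By (J2) and the first part, there is a partial narrative $M$ with deadline $d'$ that witnesses $\{\varphi\}[B_K\{e/x\}]^{t+1}_\rho\{\psi\}$. Turn the hole into a call node with subtree $M$. This is allowed because $t<d'\le d$ by (J1). The integer-valued difference $\mathrm{Out}-\mathrm{In}$ is unchanged, since both the hole and $M$ contribute $\psi-\varphi$. Every hole of $M$ has clock at least $t+1$.

Start from a witness $N_0$, and obtain $N_{k+1}$ by expanding all holes of $N_k$. Each $N_k$ satisfies (2), and its holes have clocks at least $k$. The limit $N$ is a narrative with the same root labels.

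Fix an atom of level $n$, and take $k>n$. By (J1), the holes of $N_k$ do not contribute this atom. Nor do the nodes of $N$ that replace them, since their clocks are at least $k$. Hence $N$ satisfies (2) at this atom, and so at every atom. ∎

For completeness we adapt the method of most general formulas [6]. A narrative can be coded by one set $X$ of numbers. Let $\mathrm{Nar}(X,d)$ be the arithmetical condition that $X$ codes a narrative with deadline $d$. The labels of a node $u$ are arithmetical terms in $X$ and $u$. So are the sums $\mathrm{In}_u$ and $\mathrm{Out}_u$ over the subtree at $u$. We give these terms default values where they would be undefined.

The *principal sequent* of a process $Q$ is

$$\mathrm{Pr}(Q):\qquad\mathrm{Nar}(X,d)\wedge(u\text{ is a node of }X)\wedge P_u=Q\ \vdash_d\ \{\mathrm{In}_u\}\,[Q]^{t_u}_{\rho_u}\,\{\mathrm{Out}_u\}.$$

The equation $P_u=Q$ refers to the instance of $Q$ under the current values of its free variables.

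**Theorem 5.3 (Completeness).** *Every valid sequent about $P$ is provable.*

1. *It follows by structural rules alone from the provable sequent $\mathrm{Pr}(P)$, in which $X,d,u$ are fresh variables.*
2. *If the sequent is arithmetical and its witnessing narratives are given by an arithmetical term, then it has an arithmetical proof with no additional set variables.*

**Lemma 5.4 (Principal Sequents).** *Let $X$ and $d$ be terms that do not mention $u$, the bound variables of $P$, or the variables of the definitions. Then $\Delta=\{\mathrm{Pr}(K(x)):K\text{ is defined}\}$ is justified, and $\mathrm{Pr}(P)$ is derivable from it. The derivations introduce no set quantifiers or set variables beyond those in $X$, $d$ and $P$.*

*Proof.* We derive $\mathrm{Pr}(Q)$ by structural induction, for each subprocess $Q$ of $P$ or of a definition. Write $b_Q$ for its condition. Each entailment below is read off from the clause of Definition 4.2 for $Q$.

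- For $\mathsf{nil}$ and outputs, use lNil or lOut, followed by lImp.
- For $K(e)$, use lHyp and instantiate $x:=e$.
- For $Q_0\parallel Q_1$, instantiate $u:=ui$ in $\mathrm{Pr}(Q_i)$. By lImp, strengthen both conditions to $b_Q$ and lower both clocks to $t_u$. Since $b_Q\models\rho_{u0}\cap\rho_{u1}=\emptyset$, lPar applies. Conclude by lImp, using $\rho_{u0}\cup\rho_{u1}\subseteq\rho_u$, $\mathrm{In}_u=\mathrm{In}_{u0}*\mathrm{In}_{u1}$ and $\mathrm{Out}_u=\mathrm{Out}_{u0}*\mathrm{Out}_{u1}$.
- For $e?x.Q'$, split by lCase on whether $u$ is blocked. If it is, use lBlk and lImp. Otherwise instantiate $(u,x):=(u0,v_u)$ in $\mathrm{Pr}(Q')$, and obtain by lImp
$$\{\mathrm{In}_{u0}\}\,[Q'\{v_u/x\}]^{t_u+1}_{\rho_u\cup\mu_u}\,\{\mathrm{Out}_{u0}\}.$$
Apply lIn and then lImp, using $\mathrm{In}_u=\mathrm{In}_{u0}*e\langle v_u\rangle^{t_u}_{\mu_u}$ and $\mathrm{Out}_u=\mathrm{Out}_{u0}$.
- For $(\mathsf{new}\,x)Q'$, instantiate $(u,x):=(u0,a_u)$ in $\mathrm{Pr}(Q')$. Use lImp to reach clock $t_u$, permissions $\rho_u\setminus\{\nu a_u\}$ and formulas $\mathrm{In}_u,\mathrm{Out}_u$. Then apply lNew.
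- For a conditional with test $e$, instantiate $u:=u0$ in the principal sequents of the branches. Their conditions follow from $b_Q\wedge e\ne0$ and $b_Q\wedge e=0$ respectively. Apply lImp to each, and then lIf.

Condition (J1) holds by clause 8 and because clocks in the subtree at $u$ are at least $t_u$. For (J2), instantiate $u:=u0$ in $\mathrm{Pr}(B_K)$ and apply lImp, again using clause 8. ∎

*Proof of Theorem 5.3.* Let $b\vdash_d\{\varphi\}[P]^t_\rho\{\psi\}$ be valid, and put

$$b'\;=\;\mathrm{Nar}(X,d)\wedge(\varepsilon\text{ fits }[P]^t_\rho)\wedge(\varphi*\mathrm{Out}_\varepsilon=\psi*\mathrm{In}_\varepsilon).$$

In $\mathrm{Pr}(P)$, instantiate the deadline to $d$ and $u$ to $\varepsilon$. Then lImp gives $b'\vdash_d\{\varphi\}[P]^t_\rho\{\psi\}$.

For (1), validity means that $b\models\exists X.b'$, so lEx and lImp finish the proof. For (2), apply Lemma 5.4 with $X$ the given term, renaming bound variables if necessary. Then $b\models b'$, and lImp alone finishes the proof. ∎

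### 5.3. Process Sequent Satisfaction

We now return to specifications that mention neither permissions nor levels. Let $b$, $h$ and $\Theta$ be arithmetical, where $\Theta$ has a distinguished set variable for the outcome. Assume that, under every assignment satisfying $b$, the pair $(h,P)$ is a program and $\Theta$ is a postcondition. Free set variables may describe, for example, arbitrary input streams.

**Definition 5.5 (Process Sequents).** We write $b\models\{h\}P\{\Theta\}$ if, under every assignment satisfying $b$, the program $(h,P)$ is race-free and the outcome of every fair run satisfies $\Theta$.

We write $b\vdash\{h\}P\{\Theta\}$ if there are terms $\tau,\psi,d$ such that

$$b\vdash_d\{h^\tau\}\,[P]^0_{\rho^h}\,\{\psi\}\ \text{ is provable}\qquad\text{and}\qquad b\models(\psi\text{ is quiet})\wedge\Theta(|\psi|).$$

The *total* versions additionally require termination in the first case, and $b\models d<\infty$ in the second.

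**Theorem 5.6 (Soundness and Relative Completeness).**

$$b\vdash\{h\}\,P\,\{\Theta\}\qquad\text{if and only if}\qquad b\models\{h\}\,P\,\{\Theta\},$$

*and likewise for the total versions. The proof can always be chosen arithmetical, with no set variables other than the parameters of the specification. If there are no such parameters, all its side conditions are statements of first-order arithmetic.*

*Proof.* Suppose $b\vdash\{h\}P\{\Theta\}$, and fix an assignment satisfying $b$. Theorem 5.2 gives a certificate $(N,\tau,\psi)$, and Lemma 4.6 gives a confined fair run with outcome $|\psi|$. By Theorem 3.3, the program is race-free and every fair run has outcome $|\psi|$ up to renaming. All these outcomes satisfy $\Theta$. If $d$ is finite, then $N$ is finite by Lemma 4.3. The confined run is then finite, so the program terminates by Theorem 3.3.

Conversely, suppose $b\models\{h\}P\{\Theta\}$. Lemma 4.7 gives arithmetical terms $N,\tau,\psi,d$ that describe a certificate and its deadline whenever $b$ holds. By Theorem 5.3(2), the sequent $b\vdash_d\{h^\tau\}[P]^0_{\rho^h}\{\psi\}$ has a proof of the stated kind. The multiset $\psi$ is quiet, and $|\psi|$ satisfies $\Theta$ because it is the outcome of a fair run. In the total case, $d$ is finite. ∎

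One might hope to replace race-freedom by the requirement that all fair runs produce the same public result. This is impossible for any effective system whose side conditions are first-order. The argument adapts a classical connection between fairness and well-founded trees [7].

**Proposition 5.7 (The Cost of Races).** *Let $D$ be the set of programs with empty heap such that, in every fair run, the part of the outcome on ground channels is exactly $\{0\langle0\rangle\}$. For a suitable fixed set of definitions, $D$ is $\Pi^1_1$-hard. Hence no effective proof system with an oracle for first-order arithmetic proves exactly the true statements of membership in $D$.*

*Proof.* There is a uniformly decidable family of trees $T_i\subseteq\mathbb N^{<\omega}$ for which $\{i:T_i\text{ has no infinite path}\}$ is $\Pi^1_1$-complete [19]. Define

$$\begin{aligned}G(c,n)&\triangleq c!n\parallel G(c,n+1),\\W(i,z)&\triangleq\mathsf{if}\ z\notin T_i\ \mathsf{then}\ 0!0\ \mathsf{else}\ (\mathsf{new}\,c)\bigl(G(c,0)\parallel c?x.W(i,z^\frown x)\bigr).\end{aligned}$$

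The membership test and the extension of the coded sequence $z$ are programmed by calls and conditionals. Start from $W(i,z)$ with $z$ empty.

In a fair run, each input eventually becomes enabled and stays so until it fires. The run thus follows a path in $T_i$ and outputs $0!0$ exactly if it leaves the tree. If $T_i$ has no infinite path, the program belongs to $D$.

If $T_i$ has an infinite path, let each input wait for, and then receive, the next number on that path. Schedule all other steps shortest address first. This run is fair and never outputs on $0$, so the program is not in $D$.

Finally, a set recursively enumerable in the first-order theory of $\mathbb N$ is hyperarithmetical, and no $\Pi^1_1$-hard set is hyperarithmetical [19]. ∎

## 6. Application

**Example 6.1 (Channel Reuse).** For the three components of (1), the rules give

$$\begin{gathered}\{\mathsf{emp}\}\ [c_1!0]^0_{\{{\uparrow}c_1\}}\ \{c_1\langle0\rangle^0_{\{{\uparrow}c_1\}}\},\\\{c_1\langle0\rangle^0_{\{{\uparrow}c_1\}}\}\ [c_1?x.c_2!0]^0_{\{{\downarrow}c_1,{\uparrow}c_2\}}\ \{c_2\langle0\rangle^1_{\{{\uparrow}c_1,{\uparrow}c_2\}}\},\\\{c_2\langle0\rangle^1_{\{{\uparrow}c_1,{\uparrow}c_2\}}\}\ [c_2?y.(c_1!0\parallel c_2!0)]^0_{\{{\downarrow}c_2\}}\ \{c_1\langle0\rangle^2_{\{{\uparrow}c_1\}}*c_2\langle0\rangle^2_{\{{\uparrow}c_2\}}\}.\end{gathered}$$

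There are no calls, so the deadline can be $0$. Rules lPar and lFbk now prove total correctness with outcome $\{c_1\langle0\rangle,c_2\langle0\rangle\}$. The first message on $c_2$ carries ${\uparrow}c_1$ and the second does not.

**Example 6.2 (An Infinite Dialogue).** Let $s$ and $o$ be integers, and define

$$\begin{aligned}\mathit{Srv}&\triangleq s?(x,r).\bigl(r!(x+x)\parallel\mathit{Srv}\bigr),\\\mathit{Cli}(i,y)&\triangleq(o,i)!y\parallel(\mathsf{new}\,r)\bigl(s!(y,r)\parallel r?z.\mathit{Cli}(i+1,z)\bigr).\end{aligned}$$

The two processes depend on each other, reuse $s$, and exchange infinitely many private channels. Choose a computable sequence of distinct names $r_j$, and put

$$A_j=s\langle(2^j,r_j)\rangle^{3j+1}_{\{{\uparrow}s,{\uparrow}r_j\}},\qquad B_j=r_j\langle2^{j+1}\rangle^{3j+2}_{\{{\uparrow}s,{\uparrow}r_j\}},\qquad O_j=(o,j)\langle2^j\rangle^{3j+1}_{\{{\uparrow}(o,j)\}}.$$

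Write $A_{\ge i}$ for $\circledast_{j\ge i}A_j$, and similarly for $B$ and $O$. Let

$$\rho_i=\{{\uparrow}s\}\cup\{{\uparrow}(o,j),\ \nu r_j,\ {\uparrow}r_j,\ {\downarrow}r_j:j\ge i\}.$$

With $i$ ranging over $\mathbb N$, take the hypotheses

$$\begin{gathered}\mathsf{true}\vdash_\infty\{A_{\ge i}\}\,[\mathit{Srv}]^{3i}_{\{{\downarrow}s\}}\,\{B_{\ge i}\},\\x=(i,2^i)\vdash_\infty\{B_{\ge i}\}\,[\mathit{Cli}(x)]^{3i}_{\rho_i}\,\{A_{\ge i}*O_{\ge i}\}.\end{gathered}$$

Both satisfy (J1). For (J2), each body starts at time $3i+1$.

The server receives $A_i$ by lIn, gaining ${\uparrow}s$ and ${\uparrow}r_i$. It gives both to its reply, for which lOut yields $B_i$. The recursive call keeps ${\downarrow}s$ and is covered by the first hypothesis at $i+1$.

The client emits $O_i$, allocates $r_i$ by lNew, and emits $A_i$. Its remaining thread waits until time $3i+2$ by lImp, then receives $B_i$ and so regains ${\uparrow}s$. At time $3i+3$ it owns $\rho_{i+1}$, and the second hypothesis applies.

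Now lPar combines the hypotheses at $i=0$, and lFbk cancels $A_{\ge0}*B_{\ge0}$. We obtain

$$\mathsf{true}\vdash_\infty\{\mathsf{emp}\}\,[\mathit{Srv}\parallel\mathit{Cli}(0,1)]^0_{\mathrm{Perm}}\,\{O_{\ge0}\}.$$

By Theorem 5.6, the program is race-free, and every fair run has outcome $\{(o,j)\langle2^j\rangle:j\ge0\}$.

## 7. Conclusion

Linear permissions characterise race-freedom. Together with logical clocks, they give a compositional proof system that is sound and relatively complete for the outcomes of race-free processes, whether or not those processes terminate.

### 7.1. Related Work

The view of messages as state, the input and output permissions, and the inference of determinism from one confined run all come from [4]. Lin, Gancher and Parno [14] likewise derive confluence of dataflow programs from a permission-annotated trace. Theorem 3.3 adds the converse and treats infinite runs. Its causal order is the standard one [5, 13], and its determinacy statement belongs to the tradition of Kahn networks [11].

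Levels are a familiar device for excluding circular waiting [12], and induction over time is the usual justification for circular reasoning about networks [15]. Siegel [20] combines levels with message invariants to obtain a sound method for terminating deterministic MPI programs. Nagatomi et al. [16] let threads guess timestamped future messages, and obtain a sound and complete reduction of assertion safety to Horn clauses. Our message assertions use the same idea. Adding permissions and exact accounting lets one narrative speak for every fair run, including infinite ones.

Relative completeness goes back to Cook [3]. Complete compositional systems for networks include the trace-based system of Zwiers, de Roever and van Emde Boas [21], de Boer's logic for dynamic networks of deterministic processes [2], and the modal logics for typed processes of Berger, Honda and Yoshida [1]. Nguyen et al. [17] give a complete system that covers liveness, using temporal assertions over behaviours. These systems are not based on ownership transfer.

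Among separation logics, Actris [8] transfers resources according to protocols that vary from message to message, and its linear variant [10] proves deadlock-freedom by keeping the communication topology acyclic. Hostert et al. [9] establish completeness for Iris-based logics, including logics for partial and total correctness. Their languages are richer than ours and allow races. We know of no earlier separation logic that is complete, relative to first-order arithmetic, for race-freedom together with the outcomes of infinite fair runs.

### 7.2. Future Work

Completeness gives no algorithm for finding levels and permission sets, and Proposition 3.9 limits what inference can achieve. It would be useful to identify fragments in which Presburger-definable annotations suffice. Our theorem also excludes harmless races, such as concurrent requests to a replicated stateless server. Proposition 5.7 rules out covering every program with a determinate public outcome, but leaves room for intermediate classes.
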